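\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\embdim}{emb\,dim}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{The Tachikawa conjecture for nearly Gorenstein rings}
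\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The commutative Tachikawa conjecture predicts that a Cohen--Macaulay local ring $R$ with canonical module $\omega$ is Gorenstein if $\Ext^i_R(\omega,R)=0$ for all $i>0$. We prove it for all rings whose canonical trace is not contained in the square of the maximal ideal, and hence for nearly Gorenstein rings. For the latter we obtain nonvanishing in arbitrarily high degrees. If $R$ is nearly Gorenstein of type at least $3$ and $2$ is a unit, then $\Ext^i_R(\omega,R)\neq0$ for every $i\geq\dim R$. In type $2$ this holds for every second $i$. We also show that nearly Gorenstein rings have only trivial semidualizing modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper relates the trace of the canonical module to its extensions by the ring. Let $(R,\mm,k)$ be a Cohen--Macaulay local ring of dimension $d$ with canonical module $\omega$. The trace $\tr(M)$ of an $R$-module $M$ is the ideal generated by the values of all homomorphisms $M\to R$. Herzog, Hibi and Stamate \cite{HHS} proposed the canonical trace $\tr(\omega)$ as a measure of the failure of the Gorenstein property. They call $R$ \emph{nearly Gorenstein} if $\mm\subseteq\tr(\omega)$.

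A second measure is given by the modules $\Ext^i_R(\omega,R)$ with $i>0$. They are annihilated by $\tr(\omega)$, see \cite[Corollary 2.4]{DKT}, so a large trace forces them to be small. The commutative version of a conjecture of Tachikawa, formulated by Avramov, Buchweitz and \c{S}ega \cite{ABS}, says that they cannot all vanish unless $R$ is Gorenstein. These authors also asked the following stronger question.

\begin{itemize}
\item[(Q)] Is $R$ Gorenstein if $\Ext^i_R(\omega,R)=0$ for $d+1$ consecutive values of $i\geq 1$?
\end{itemize}

The conjecture is known for generically Gorenstein rings \cite{ABS,HH}, for rings of type at most $2$ \cite{HSV}, and for positively graded algebras in characteristic different from $2$, see \cite{LMS}. In residue characteristic $2$ it follows from the recent paper \cite{TP}. On the other hand, B\"ohmler and Marczinzik \cite{BM} found a non-Gorenstein artinian ring with $\Ext^1_R(\omega,R)=0$, so (Q) has a negative answer in general. Dao, Kobayashi and Takahashi \cite{DKT} connected this circle of problems with nearly Gorenstein rings.

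The cited results leave two gaps for nearly Gorenstein rings. They do not cover the artinian ones. In positive dimension these rings are generically Gorenstein, but the theorem in \cite{ABS,HH} uses the modules $\Ext^i_R(\omega,R)$ with $i\leq d$ and does not exclude vanishing in high degrees. Our main result addresses both points.

\begin{Main}
Let $R$ be nearly Gorenstein and not Gorenstein, with $\chara k\neq2$. Then $\Ext^{d+i}_R(\omega,R)\neq0$ for all even $i\geq0$. If $R$ has type at least $3$, then $\Ext^{d+i}_R(\omega,R)\neq0$ for all $i\geq0$.
\end{Main}

The restriction to even $i$ in type $2$ is needed, as Example~\ref{segre} shows. It follows that, for $\chara k\neq 2$, question (Q) has a positive answer for all nearly Gorenstein rings, except possibly the artinian ones of type $2$. For those, two consecutive values of $i$ suffice.

In Section~\ref{sec:maps} we recall an involution on $\Hom_R(\omega,R)$ which was used by Huneke and Vraciu \cite{HV}. Its fixed elements, which we call symmetric maps, first appeared in the work of Teter \cite{Teter}.

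In Section~\ref{sec:low} we show that a non-Gorenstein ring with $\Ext^i_R(\omega,R)=0$ for $1\leq i\leq d+2$ satisfies $\tr(\omega)\subseteq\mm^2$, see Theorem~\ref{deep}. This proves the Tachikawa conjecture whenever $\tr(\omega)\not\subseteq\mm^2$, with no assumption on the characteristic and no grading. We do not settle the conjecture for the remaining rings.

Section~\ref{sec:cycles} contains three constructions of nonzero homology classes in arbitrarily high degrees. They come from an element of square zero, from a $2\times2$ matrix factorization in the sense of Eisenbud \cite{Eisenbud}, and from Tate's method of killing cycles \cite{Tate}. In Section~\ref{sec:nearly} we classify the possible linear parts of the canonical trace of a nearly Gorenstein ring, and deduce the Main Theorem.

Section~\ref{sec:semi} deals with tensor products. By \cite[Corollary 4.3]{HHS}, the tensor product of two non-Gorenstein graded algebras is never nearly Gorenstein. In Theorem~\ref{product} we show that the underlying obstruction applies to any Tor-independent factorization of $\omega$ into semidualizing modules. Thus $R$ and $\omega$ are the only semidualizing modules of a nearly Gorenstein ring.

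\section{Symmetric and alternating maps}
\label{sec:maps}

Throughout, $(R,\mm,k)$ is a Noetherian local ring and modules are finitely generated. Tensor products are over $R$ unless indicated otherwise. We write $M^*=\Hom_R(M,R)$, and $\mu(M)$ denotes the minimal number of generators of $M$.

Let $M=F/U$ with $F$ free and $U\subseteq\mm F$. We denote by $I(M)$ the ideal generated by the coordinates of the elements of $U$. It is a Fitting ideal of $M$, and it is contained in $\mm$.

\begin{Definition}
An $R$-module $C$ is called \emph{Schurian} if the natural map $R\to\Hom_R(C,C)$ is bijective.
\end{Definition}

A Schurian module is faithful, so it is free if it is cyclic. The canonical module of a Cohen--Macaulay ring is Schurian, see \cite[Theorem 3.3.4]{BH}. Its number of generators is the type of the ring.

\begin{Lemma}
\label{involution}
Let $C$ be Schurian. For each $\varphi\in C^*$ there is a unique $\varphi'\in C^*$ with
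\begin{equation}
\label{eq:flip}
\varphi(x)y=\varphi'(y)x\quad\text{for all }x,y\in C.
\end{equation}
The map $\varphi\mapsto\varphi'$ is an $R$-linear involution. If $\mu(C)\geq2$, then $\tr(C)\subseteq I(C)$.
\end{Lemma}

\begin{proof}
For fixed $y$, the endomorphism $x\mapsto\varphi(x)y$ is multiplication by a unique element $\varphi'(y)\in R$. By uniqueness, $\varphi'(y)$ is linear in $y$ and in $\varphi$, and $\varphi''=\varphi$. If $x$ and $y$ are distinct members of a minimal generating set, then \eqref{eq:flip} is a relation among the generators. Hence $\varphi(x)\in I(C)$.
\end{proof}

We call $\varphi\in C^*$ \emph{symmetric} if $\varphi'=\varphi$, and \emph{alternating} if $\varphi(x)x=0$ for all $x\in C$. For any $\varphi$, the map $\varphi+\varphi'$ is symmetric and the map $\varphi-\varphi'$ is alternating. So if $\chara k\neq2$, every element of $C^*$ is the sum of a symmetric and an alternating map.

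Let $\varphi$ be symmetric and let $\psi\in C^*$. Then
\begin{equation}
\label{eq:sym}
\varphi(x)y=\varphi(y)x\quad\text{and}\quad\varphi(x)\psi(y)=\varphi(y)\psi(x).
\end{equation}
The second identity is obtained by applying $\psi$ to the first. In the same way, $\alpha(x)^2=0$ if $\alpha$ is alternating.

\begin{Remark}
\label{pairing}
Let $C$ be Schurian with $\mu(C)\geq2$. By Lemma~\ref{involution} we have $\varphi(C)\subseteq\mm$ for all $\varphi\in C^*$. Therefore $\varphi$ induces a $k$-linear map $C/\mm C\to\mm/\mm^2$.
\end{Remark}

\section{The trace and the first two Tor modules}
\label{sec:low}

The following standard fact is the module version of the formula $\Tor_1^R(R/I,R/J)=(I\cap J)/IJ$.

\begin{Lemma}
\label{intersection}
Let $M=F/U$ and $N=G/V$, with $F,G$ free, $U\subseteq\mm F$ and $V\subseteq\mm G$. If $\Tor_1^R(M,N)=0$, then
\[
(U\otimes G)\cap(F\otimes V)\subseteq I(M)I(N)(F\otimes G).
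\]
\end{Lemma}

\begin{proof}
The module $\Tor_1^R(M,N)$ is the kernel of $U\otimes N\to F\otimes N$. This kernel is the quotient of the above intersection by the image of $U\otimes V$, and that image lies in $I(M)I(N)(F\otimes G)$.
\end{proof}

\begin{Theorem}
\label{tor1}
Let $C$ be Schurian with $\mu(C)\geq3$. If $\Tor_1^R(C,C)=0$, then $\tr(C)\subseteq I(C)^2$.
\end{Theorem}

\begin{proof}
Write $C=F/U$, where a basis of $F$ maps to a minimal generating set of $C$. Let $e_x,e_y,e_z$ be distinct basis elements with images $x,y,z$, and let $\varphi\in C^*$. Consider
\begin{align*}
\xi={}&\varphi(x)\,e_y\otimes e_z+\varphi(y)\,e_z\otimes e_x+\varphi(z)\,e_x\otimes e_y\\
&-\varphi'(x)\,e_z\otimes e_y-\varphi'(y)\,e_x\otimes e_z-\varphi'(z)\,e_y\otimes e_x.
\end{align*}
By \eqref{eq:flip}, the elements $s_{vw}=\varphi(v)e_w-\varphi'(w)e_v$ belong to $U$. We can write $\xi$ in two ways:
\begin{align*}
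\xi&=s_{xy}\otimes e_z+s_{yz}\otimes e_x+s_{zx}\otimes e_y\\
&=e_y\otimes s_{xz}+e_z\otimes s_{yx}+e_x\otimes s_{zy}.
\end{align*}
By Lemma~\ref{intersection}, all coordinates of $\xi$ lie in $I(C)^2$. In particular $\varphi(x)\in I(C)^2$. Since $\varphi$ and the generator $x$ were arbitrary, the assertion follows.
\end{proof}

The case of type $2$ goes back to Huneke, \c{S}ega and Vraciu \cite{HSV}. We include a proof of the statement we need.

\begin{Proposition}
\label{type2}
Let $R$ be Cohen--Macaulay of type $2$, with canonical module $\omega$. Then $\Tor_2^R(\omega,\omega)\neq0$.
\end{Proposition}

\begin{proof}
Write $\omega=R^2/U$, and let $u_j=a_je_1+b_je_2$ for $j=1,\dots,n$ be minimal generators of $U$. We claim that $n\geq2$. The number $n$ does not change modulo a regular sequence, so for this claim we may assume that $R$ is artinian. Then $U$ has the same length as $R$. If $U$ were cyclic it would be free, but $U$ is annihilated by the socle of $R$.

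Let $f_1,\dots,f_n$ be the basis of $R^n$, and let $V$ be the kernel of the map $R^n\to U$ with $f_j\mapsto u_j$. The minors $a_ib_j-a_jb_i$ annihilate $\omega$, so they are zero. Hence $a_jf_i-a_if_j$ and $b_jf_i-b_if_j$ belong to $V$. For $i\neq j$ the element
\[
f_i\otimes u_j-f_j\otimes u_i=(a_jf_i-a_if_j)\otimes e_1+(b_jf_i-b_if_j)\otimes e_2
\]
therefore lies in $(R^n\otimes U)\cap(V\otimes R^2)$.

Suppose that $\Tor_2^R(\omega,\omega)=\Tor_1^R(U,\omega)$ vanishes. Then Lemma~\ref{intersection} gives $a_j,b_j\in\mm I(\omega)$ for all $j$. By Nakayama's lemma $I(\omega)=0$, which contradicts $U\neq0$.
\end{proof}

\begin{Theorem}
\label{deep}
Let $R$ be Cohen--Macaulay of dimension $d$, with canonical module $\omega$. Assume that $\Ext_R^i(\omega,R)=0$ for $1\leq i\leq d+2$. Then either $R$ is Gorenstein, or
\[
\tr(\omega)\subseteq I(\omega)^2\subseteq\mm^2.
\]
\end{Theorem}

\begin{proof}
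Suppose that $R$ is not Gorenstein. Let $\mathbf x=x_1,\dots,x_d$ be a system of parameters. Set $\bar R=R/(\mathbf x)$ and $\bar\omega=\omega\otimes\bar R$, the canonical module of $\bar R$. By induction on $j$ we have $\Ext^i_R(\omega,R/(x_1,\dots,x_j))=0$ for $1\leq i\leq d+2-j$. Thus
\[
\Ext^i_{\bar R}(\bar\omega,\bar R)\cong\Ext^i_R(\omega,\bar R)=0\quad\text{for }i=1,2.
\]
By Matlis duality, $\Tor_i^{\bar R}(\bar\omega,\bar\omega)=0$ for $i=1,2$. Proposition~\ref{type2} shows that $\mu(\bar\omega)\geq3$, and Theorem~\ref{tor1} gives
\[
\tr(\omega)\bar R\subseteq\tr(\bar\omega)\subseteq I(\omega)^2\bar R.
\]
We may choose $\mathbf x$ in any power of $\mm$. The conclusion follows from Krull's intersection theorem.
\end{proof}

Following \cite{HHS}, we write $\res(R)$ for the length of $R/\tr(\omega)$.

\begin{Corollary}
\label{tachikawa}
The Tachikawa conjecture holds for all rings with $\tr(\omega)\not\subseteq\mm^2$. In particular, it holds for nearly Gorenstein rings, and more generally for rings with $\res(R)\leq\embdim R$.
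\end{Corollary}

\section{Cycles in all degrees}
\label{sec:cycles}

\subsection{Periodic constructions}

In this subsection $C$ is a Schurian module with $\mu(C)\geq2$, and $(F,\partial)$ is its minimal free resolution. Elements of a module $M$ are called \emph{independent} if their classes in $M/\mm M$ are linearly independent over $k$. We use two consequences of the minimality of $F$.

\begin{itemize}
\item[(M1)] If the classes of $\partial f_1,\dots,\partial f_s$ in $\mm F_{n-1}/\mm^2F_{n-1}$ are linearly independent, then $f_1,\dots,f_s\in F_n$ are independent.
\item[(M2)] A cycle in $C\otimes F_n$ which does not belong to $\mm(C\otimes F_n)$ has a nonzero class in $\Tor_n^R(C,C)$.
\end{itemize}

\begin{Proposition}
\label{alternating}
Suppose that $\alpha(x)\notin\mm^2$ for some alternating map $\alpha\in C^*$ and some $x\in C$. Then $\Tor_n^R(C,C)\neq0$ for all $n\geq1$.
\end{Proposition}

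\begin{proof}
Set $a=\alpha(x)$. Then $ax=0$ and $a^2=0$. By Remark~\ref{pairing}, $a\in\mm$ and $x\notin\mm C$. Let $f_0\in F_0$ be a lift of $x$. By exactness we find successively $f_n\in F_n$ with $\partial f_n=af_{n-1}$. By (M1) and induction, $f_n\notin\mm F_n$. The element $x\otimes f_n$ is a cycle because $ax=0$, and (M2) applies.
\end{proof}

\begin{Proposition}
\label{symmetric}
Let $\varphi,\psi\in C^*$ be symmetric and let $x,y\in C$ be independent. Let $A$ be the matrix
\[
\begin{pmatrix}\varphi(x)&\varphi(y)\\ \psi(x)&\psi(y)\end{pmatrix},
\]
with its entries read in $\mm/\mm^2$. Assume that the rows of $A$ are linearly independent over $k$.
\begin{enumerate}
\item[{\rm(a)}] One has $\Tor_2^R(C,C)\neq0$.
\item[{\rm(b)}] If the columns of $A$ are also linearly independent over $k$, then $\Tor_n^R(C,C)\neq0$ for all even $n\geq2$. If moreover $\mu(C)\geq3$, this holds for all $n\geq1$.
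\end{enumerate}
\end{Proposition}

\begin{proof}
If $\mu(C)\geq3$, choose $z$ such that $x,y,z$ are independent, and set $W=\{x,y,z\}$. Otherwise set $W=\{x,y\}$. We call a family $(u_w)_{w\in W}$ in $F_n$ \emph{admissible} if $u_x,u_y$ are independent and
\[
\chi(v)u_w-\chi(w)u_v\in\Img\partial_{n+1}\quad\text{for all }v,w\in W\text{ and }\chi\in\{\varphi,\psi\}.
\]
By \eqref{eq:sym}, lifts of the elements of $W$ form an admissible family in $F_0$. In Steps 1 to 3, let $(u_w)$ be any admissible family in $F_n$.

\emph{Step 1.} Choose $f_{vw},g\in F_{n+1}$ with
\[
\partial f_{vw}=\varphi(v)u_w-\varphi(w)u_v,\qquad\partial g=\psi(x)u_y-\psi(y)u_x,
\]
and set $f=f_{xy}$. The rows of $A$ are linearly independent, so $f,g$ are independent by (M1). For $w\in W$, the identities \eqref{eq:sym} give
\begin{align*}
\partial(\psi(w)f-\varphi(w)g)={}&(\psi(w)\varphi(x)-\varphi(w)\psi(x))u_y\\
&-(\psi(w)\varphi(y)-\varphi(w)\psi(y))u_x=0.
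\end{align*}
Hence there are $u'_w\in F_{n+2}$ with
\begin{equation}
\label{eq:next}
\partial u'_w=\psi(w)f-\varphi(w)g.
\end{equation}

\emph{Step 2.} The element $x\otimes u'_y-y\otimes u'_x$ is a cycle, since its boundary is
\[
(\psi(y)x-\psi(x)y)\otimes f-(\varphi(y)x-\varphi(x)y)\otimes g=0.
\]
As $A\neq0$, it follows from \eqref{eq:next} and (M1) that $u'_x$ or $u'_y$ lies outside $\mm F_{n+2}$. Since $x,y$ are independent, (M2) gives $\Tor_{n+2}^R(C,C)\neq0$. For $n=0$ this proves (a).

\emph{Step 3.} Assume that $\mu(C)\geq3$, and consider
\[
\eta=x\otimes f_{yz}+y\otimes f_{zx}+z\otimes f_{xy}.
\]
Its boundary is the sum of $(\varphi(y)x-\varphi(x)y)\otimes u_z$ and the two terms obtained by cyclically permuting $x,y,z$. Hence $\eta$ is a cycle. Since $x,y,z$ are independent and $f_{xy}\notin\mm F_{n+1}$, we get $\Tor_{n+1}^R(C,C)\neq0$ from (M2).

\emph{Step 4.} Assume that the columns of $A$ are linearly independent. Then $u'_x,u'_y$ are independent, by \eqref{eq:next} and (M1). By \eqref{eq:sym} and \eqref{eq:next}, the elements $\chi(v)u'_w-\chi(w)u'_v$ are cycles of $F$, and hence boundaries. Thus $(u'_w)$ is admissible. By induction, $F_n$ contains an admissible family for every even $n\geq0$. Now (b) follows from Steps 2 and 3.
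\end{proof}

\subsection{A Tate construction}

Assume that $\mm\neq0$. Let $K$ be the Koszul complex on minimal generators $a_1,\dots,a_e$ of $\mm$, and let $v_1,\dots,v_e$ be the basis of $K_1$ with $\partial v_j=a_j$. For a cycle $\zeta\in K_1$, let
\[
P_\zeta=K\langle t\mid\partial t=\zeta\rangle
\]
be the DG algebra obtained by adjoining a divided power variable $t$ of degree $2$. We denote its augmentation by $\varepsilon\colon P_\zeta\to k$.

Suppose that the class of $\zeta$ in the $k$-vector space $H_1(K)$ is nonzero. Then $P_\zeta$ can be extended to an acyclic closure $X$ of $k$ by adjoining further variables. By a theorem of Gulliksen and Schoeller, $X$ is a minimal free resolution of $k$, see \cite[Theorem 6.3.5]{Avramov}. So $P_\zeta\otimes k$ is a graded subspace of $X\otimes k=\Tor^R(k,k)$.

\begin{Lemma}
\label{tate}
Let $\zeta\in K_1$ be a cycle with nonzero homology class, and let $G$ be a bounded complex. If $\varepsilon$ is a composite of chain maps $P_\zeta\to G\to k$, then $H_n(G\Lt G)\neq0$ for all $n\geq0$.
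\end{Lemma}

\begin{proof}
Set $P=P_\zeta$. The map $H_n(P\otimes P)\to\Tor_n^R(k,k)$ induced by $\varepsilon$ factors through $H_n(G\Lt G)$. So it suffices to find a cycle of degree $n$ in $P\otimes P$ whose image under $1\otimes\varepsilon$ is nonzero.

Write $\zeta=\sum_jc_jv_j$. Since the $a_j$ are minimal generators, $c_j\in\mm$. Hence $c_j=\partial w_j$ for some $w_j\in K_1$. In the DG algebra $P\otimes P$ with divided powers, set
\[
\delta_j=v_j\otimes1-1\otimes v_j,\qquad\tau=t\otimes1-1\otimes t-\sum_j(1\otimes w_j)\delta_j.
\]
Then $\partial\delta_j=0$ and $\partial\tau=\sum_jc_j\delta_j-\sum_jc_j\delta_j=0$. Therefore $\tau^{(m)}$ and $\delta_1\tau^{(m)}$ are cycles of degrees $2m$ and $2m+1$. Their images in $P\otimes k$ are the nonzero elements $t^{(m)}$ and $v_1t^{(m)}$.
\end{proof}

\section{Nearly Gorenstein rings}
\label{sec:nearly}

In this section $R$ is a nearly Gorenstein ring of dimension $d$ with canonical module $\omega$. If $R$ is not Gorenstein, then $\tr(\omega)=\mm$ and $\omega$ has infinite projective dimension. In any case $\omega$ is locally free of rank one on the punctured spectrum, see \cite[Proposition 2.3]{HHS}.

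We first describe the linear part of the trace.

\begin{Lemma}
\label{cases}
Assume that $R$ is not Gorenstein and that $\chara k\neq2$. Then at least one of the following holds.
\begin{enumerate}
\item[{\rm(i)}] Some alternating map $\omega\to R$ has a value outside $\mm^2$.
\item[{\rm(ii)}] There are symmetric $\varphi,\psi\in\omega^*$ and independent $x,y\in\omega$ such that both the rows and the columns of the matrix $A$ in Proposition~\ref{symmetric} are linearly independent over $k$.
\item[{\rm(iii)}] There is a symmetric $\varphi\in\omega^*$ with $\varphi(\omega)=\mm$.
\item[{\rm(iv)}] There is $x\in\omega$ with $\mm=\{\varphi(x):\varphi\in\omega^*\text{ symmetric}\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\varphi_1,\dots,\varphi_s$ generate the module of symmetric maps, and let $x_1,\dots,x_r$ generate $\omega$ minimally. Let $L_{ij}$ be the class of $\varphi_i(x_j)$ in $\mm/\mm^2$, viewed as a linear form in the polynomial ring $\Sym_k(\mm/\mm^2)$.

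Assume that (i) fails. Every map is the sum of a symmetric and an alternating one, so the $L_{ij}$ span $\mm/\mm^2$. If the matrix $L=(L_{ij})$ has a nonzero $2$-minor, then (ii) holds.

Now assume that all $2$-minors of $L$ vanish. We may assume that $L_{11}\neq0$. This linear form is a prime element, and
\[
L_{11}L_{ij}=L_{i1}L_{1j}\quad\text{for all }i,j.
\]
If $L_{i1}\in kL_{11}$ for all $i$, then each row of $L$ is a scalar multiple of the first row. By Nakayama's lemma, (iii) holds with $\varphi=\varphi_1$. If $L_{i1}\notin kL_{11}$ for some $i$, then $L_{1j}\in kL_{11}$ for all $j$. In that case each column is a scalar multiple of the first column, and (iv) holds with $x=x_1$.
\end{proof}

The first two cases are covered by the periodic constructions. For the other two we use Lemma~\ref{tate}, together with the following observation. If $R$ is artinian and not Gorenstein, then
\begin{equation}
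\label{eq:H1}
\dim_kH_1(K)\geq e\geq2.
\end{equation}
Indeed, $\dim_kH_1(K)$ is the number of generators of the defining ideal in a minimal Cohen presentation of $R$, see \cite[Theorem 2.3.2]{BH}, and this ideal has height $e$.

\begin{Proposition}
\label{row}
In case {\rm(iii)} of Lemma~\ref{cases} one has $\Tor_n^R(\omega,\omega)\neq0$ for all $n\geq1$.
\end{Proposition}

\begin{proof}
If $d>0$, then $\Ker\varphi$ vanishes at all associated primes of $\omega$. Hence $\omega\cong\mm$, and $\Tor_n^R(\omega,\omega)\cong\Tor_{n+1}^R(\omega,k)\neq0$.

Let $d=0$. Since $\omega$ and $R$ have the same length, $\Ker\varphi\cong k$. Let $G$ be the complex $\omega\xrightarrow{\varphi}R$, placed in degrees $1$ and $0$. Choose $x_j\in\omega$ with $\varphi(x_j)=a_j$. By \eqref{eq:sym} we have $a_ix_j=a_jx_i$. Hence the assignments $1\mapsto1$ and $v_j\mapsto x_j$ define a chain map $K\to G$.

By \eqref{eq:H1}, the induced map $H_1(K)\to H_1(G)\cong k$ kills a nonzero class $[\zeta]$. Since $G_2=0$, the cycle $\zeta$ itself maps to zero. So the chain map extends to $P_\zeta$. Its composite with the projection $G\to R/\mm$ is $\varepsilon$, and Lemma~\ref{tate} applies.

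Finally, $H_i(G)=0$ for $i\geq2$. For $n\geq1$ the exact triangle $\omega\to R\to G$ therefore gives
\[
\Tor_n^R(\omega,\omega)\cong H_{n+1}(\omega\Lt G)\cong H_{n+2}(G\Lt G)\neq0.\qedhere
\]
\end{proof}

\begin{Proposition}
\label{column}
Assume that $k$ is algebraically closed. In case {\rm(iv)} of Lemma~\ref{cases} one has $\Tor_n^R(\omega,\omega)\neq0$ for all $n\geq2$.
\end{Proposition}

\begin{proof}
Choose symmetric maps $\varphi_1,\dots,\varphi_e$ with $\varphi_j(x)=a_j$. By \eqref{eq:sym},
\begin{equation}
\label{eq:column}
a_jy=\varphi_j(y)x\quad\text{and}\quad a_i\varphi_j(y)=a_j\varphi_i(y)\quad\text{for all }y\in\omega.
\end{equation}
Hence $V=\omega/Rx$ is a $k$-vector space, of dimension $\rho\geq1$. Set $J=\Ann(x)$. Then $\mm J\omega\subseteq Jx=0$, so $\mm J=0$.

If $d>0$, then $J=0$. The exact sequence $0\to R\to\omega\to V\to0$ gives $\Tor_n^R(\omega,\omega)\cong\Tor_n^R(\omega,k)^\rho\neq0$ for $n\geq2$.

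Let $d=0$. By Remark~\ref{pairing} we have $x\notin\mm\omega$. So the case $n=2$ follows from Proposition~\ref{symmetric}(a), applied to $\varphi_1,\varphi_2$, the element $x$, and any element independent of $x$.

Let $G$ be the complex $R\xrightarrow{x}\omega$, placed in degrees $1$ and $0$. Then $H_0(G)=V$ and $H_1(G)=J$. Comparing lengths gives $\dim_kJ=\rho$. By \eqref{eq:column}, for each $y\in\omega$ the assignments $1\mapsto y$ and $v_j\mapsto\varphi_j(y)$ define a chain map $\gamma_y\colon K\to G$. It depends linearly on $y$, and $\gamma_x$ vanishes on the cycles in $K_1$. We obtain a $k$-bilinear map
\[
H_1(K)\times V\to J,\qquad([\zeta],\bar y)\mapsto\gamma_y(\zeta).
\]
The determinant of the map $V\to J$ attached to $[\zeta]$ is a form of degree $\rho$ on $H_1(K)$. By \eqref{eq:H1} it has a nontrivial zero, since $k$ is algebraically closed. So there are $[\zeta]\neq0$ and $\bar y\neq0$ with $\gamma_y(\zeta)=0$.

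Then $\gamma_y$ extends to a chain map $P_\zeta\to G$. Compose it with $G\to V$ and with a linear form $V\to k$ sending $\bar y$ to $1$. The result is $\varepsilon$, and Lemma~\ref{tate} applies. For $n\geq3$ the exact triangle $R\to\omega\to G$ gives
\[
\Tor_n^R(\omega,\omega)\cong H_n(\omega\Lt G)\cong H_n(G\Lt G)\neq0.\qedhere
\]
\end{proof}

It remains to pass from Tor to Ext.

\begin{Lemma}
\label{duality}
For $n\geq1$ one has $\Ext_R^{d+n}(\omega,R)=0$ if and only if $\Tor_n^R(\omega,\omega)=0$. If $R$ is not Gorenstein, then $\Ext_R^d(\omega,R)\neq0$.
\end{Lemma}

\begin{proof}
From $R\simeq\mathbf R\Hom_R(\omega,\omega)$ and adjunction we get a spectral sequence
\[
E_2^{p,q}=\Ext_R^p(\Tor_q^R(\omega,\omega),\omega)\Longrightarrow\Ext_R^{p+q}(\omega,R).
\]
We have $E_2^{p,q}=0$ for $p>d$. For $q\geq1$ the module $\Tor_q^R(\omega,\omega)$ has finite length, so $E_2^{p,q}=0$ for $p\neq d$. Hence no nonzero differential starts or ends in the column $p=d$. For $n\geq1$ it follows that $\Ext_R^{d+n}(\omega,R)\cong E_2^{d,n}$. By local duality, this is the Matlis dual of $\Tor_n^R(\omega,\omega)$.

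If $R$ is not Gorenstein, choose independent $x,y\in\omega$. The element $x\otimes y-y\otimes x$ of $\omega\otimes\omega$ is nonzero modulo $\mm$, and it vanishes on the punctured spectrum. So $\omega\otimes\omega$ has depth zero, and $E_2^{d,0}\neq0$ by local duality.
\end{proof}

We can now prove the Main Theorem.

\begin{Theorem}
\label{main}
Let $R$ be a nearly Gorenstein ring of dimension $d$ and type $r\geq2$, with $\chara k\neq2$. Let $n\geq0$. If $n$ is even or $r\geq3$, then
\[
\Ext_R^{d+n}(\omega,R)\neq0.
\]
\end{Theorem}

\begin{proof}
By Lemma~\ref{duality} it suffices to show that $\Tor_n^R(\omega,\omega)\neq0$ for the stated values $n\geq1$.

There is a flat local homomorphism from $R$ to a Noetherian local ring $R'$ with maximal ideal $\mm R'$ and algebraically closed residue field. The canonical module of $R'$ is $\omega\otimes R'$ by \cite[Theorem 3.3.14]{BH}, and its trace is $\mm R'$ by \cite[Lemma 1.5]{HHS}. So we may assume that $k$ is algebraically closed.

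If $n=1$ and $r\geq3$, we apply Theorem~\ref{tor1}, as $\tr(\omega)=\mm\not\subseteq\mm^2$. For $n\geq2$, the four cases of Lemma~\ref{cases} are covered by Propositions~\ref{alternating}, \ref{symmetric}(b), \ref{row} and \ref{column}, respectively.
\end{proof}

\begin{Corollary}
\label{consecutive}
Let $R$ be a nearly Gorenstein ring of dimension $d$ with $\chara k\neq2$. The following conditions are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $R$ is Gorenstein;
\item[{\rm(ii)}] $\Ext_R^i(\omega,R)=0$ for all $i\gg0$;
\item[{\rm(iii)}] $\Ext_R^i(\omega,R)=\Ext_R^{i+1}(\omega,R)=0$ for some $i\geq d$.
\end{enumerate}
Moreover, question {\rm(Q)} has a positive answer for $R$ if $d>0$ or the type of $R$ is not $2$.
\end{Corollary}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear, and (iii)$\Rightarrow$(i) follows from Theorem~\ref{main}. If $d>0$, the last two of any $d+1$ consecutive positive integers are at least $d$. If $d=0$ and the type is at least $3$, Theorem~\ref{main} applies to every $n$.
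\end{proof}

Odd values of $n$ have to be excluded in type $2$.

\begin{Example}
\label{segre}
Let $T=k[s_it_j:1\leq i\leq2,\ 1\leq j\leq3]$, and let $R$ be its localization at the graded maximal ideal. This Segre product has dimension $4$, and it is nearly Gorenstein by \cite[Corollary 4.16]{HHS}. By \cite[Theorem 4.3.1]{GW}, its canonical module is $\omega_T=Ts_1+Ts_2$. The kernel $U$ of $T^2\to\omega_T$ is isomorphic to $Tt_1+Tt_2+Tt_3$. In $U\otimes_T\omega_T$ we have
\[
(s_at_b)t_j\otimes s_i=(s_at_j)t_b\otimes s_i=(s_it_b)t_j\otimes s_a.
\]
So for a monomial $m\in T$, the element $mt_j\otimes s_i$ depends only on the product $mt_js_i$. Hence multiplication embeds $U\otimes_T\omega_T$ into $T$. The module $\Tor_1^T(\omega_T,\omega_T)$ is a torsion submodule of $U\otimes_T\omega_T$, so it is zero. By Lemma~\ref{duality}, $\Ext_R^5(\omega,R)=0$.
\end{Example}

\begin{Remark}
The assumption $\chara k\neq2$ enters only through Lemma~\ref{cases}. We do not know whether Theorem~\ref{main} holds without it. By \cite[Corollary B]{TP}, a module $M$ over a local ring with $\chara k=2$ has finite projective dimension if $\Tor_i^R(M,M)=0$ for $i\gg0$. In view of Lemma~\ref{duality}, conditions (i) and (ii) of Corollary~\ref{consecutive} are therefore equivalent in every characteristic.
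\end{Remark}

\section{Tensor products and semidualizing modules}
\label{sec:semi}

Following Gerko \cite{Gerko}, we call modules $C_1,\dots,C_n$ \emph{strongly Tor-independent} if the derived tensor product of every subfamily has homology only in degree $0$. Gerko bounded the size of such a family of nonfree modules over an artinian ring in terms of the Loewy length. For Schurian modules, the method of Theorem~\ref{tor1} gives a bound in terms of the trace.

\begin{Theorem}
\label{product}
Let $C_1,\dots,C_n$ be strongly Tor-independent, nonfree Schurian modules. If $C=C_1\otimes\cdots\otimes C_n$ is faithful, then
\[
\tr(C)\subseteq I(C_1)\cdots I(C_n)\subseteq\mm^n.
\]
\end{Theorem}

\begin{proof}
Write $C_i=F_i/U_i$ with $F_i$ free and $U_i\subseteq\mm F_i$. Set $F=F_1\otimes\cdots\otimes F_n$, and let $N_i\subseteq F$ be the submodule obtained by replacing the factor $F_i$ by $U_i$.

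Let $Q_i$ be the complex $F_i\to C_i$ in degrees $0$ and $-1$. It is quasi-isomorphic to $U_i$. By strong Tor-independence, $Q_1\otimes\cdots\otimes Q_n$ represents the derived tensor product of the $Q_i$, and hence that of the $U_i$. Taking homology in degree $0$ shows that $\bigcap_iN_i$ is the image of $U_1\otimes\cdots\otimes U_n$. Therefore
\begin{equation}
\label{eq:cap}
N_1\cap\dots\cap N_n\subseteq I(C_1)\cdots I(C_n)F.
\end{equation}

We view the elements of $C^*$ as multilinear forms. Applying Lemma~\ref{involution} in the $i$th argument defines an involution $\sigma_i$ of $C^*$. We claim that these involutions commute. Let $i\neq j$, and fix all arguments other than the $i$th and the $j$th. For $x,y\in C_i$ and $u,v\in C_j$ we have
\[
\varphi(x,u)\,y\otimes v=(\sigma_i\varphi)(y,u)\,x\otimes v=(\sigma_j\sigma_i\varphi)(y,v)\,x\otimes u
\]
in $C_i\otimes C_j$. In the same way, this element equals $(\sigma_i\sigma_j\varphi)(y,v)\,x\otimes u$. So the values of $\sigma_j\sigma_i\varphi-\sigma_i\sigma_j\varphi$ annihilate $C_i\otimes C_j$, and hence $C$. Since $C$ is faithful, the claim follows.

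For each $i$, choose distinct basis elements $\tilde x_i,\tilde y_i$ of $F_i$, with images $x_i,y_i$ in $C_i$. For $S\subseteq\{1,\dots,n\}$ set $\sigma_S=\prod_{i\in S}\sigma_i$. Let $w_S\in C$ be the tensor whose $i$th factor is $y_i$ for $i\in S$ and $x_i$ otherwise. Let $e_S\in F$ be the tensor whose $i$th factor is $\tilde x_i$ for $i\in S$ and $\tilde y_i$ otherwise. For $\varphi\in C^*$ consider
\[
\xi=\sum_S(-1)^{|S|}(\sigma_S\varphi)(w_S)\,e_S.
\]
If $i\notin S$, then the terms for $S$ and $S\cup\{i\}$ add up to an element of $N_i$, by \eqref{eq:flip}. Hence $\xi\in\bigcap_iN_i$. The coefficient of $e_\emptyset$ is $\varphi(x_1\otimes\cdots\otimes x_n)$, and the assertion follows from \eqref{eq:cap}.
\end{proof}

The first inclusion can be an equality for every $n$. Indeed, take the $n$th tensor power of $k[x,y]/(x,y)^2$ over $k$, let the $C_i$ be extended from the canonical modules of the factors, and apply \cite[Theorem 4.2]{HHS}.

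A Schurian module $C$ is called \emph{semidualizing} if $\Ext_R^i(C,C)=0$ for all $i>0$. We use two standard facts, for which we refer to \cite{Christensen,Gerko}. Let $R$ be Cohen--Macaulay with canonical module $\omega$, and let $C$ be semidualizing. First, $C^\dagger=\Hom_R(C,\omega)$ is semidualizing and $C\Lt C^\dagger\simeq\omega$. Second, if $R\to S$ is a local homomorphism of finite flat dimension, then $C\otimes S$ is a semidualizing $S$-module.

\begin{Corollary}
\label{trivial}
Let $R$ be Cohen--Macaulay with canonical module $\omega$, and assume that $\tr(\omega)\not\subseteq\mm^2$. Then every semidualizing $R$-module is isomorphic to $R$ or to $\omega$. In particular, this holds if $R$ is nearly Gorenstein.
\end{Corollary}

\begin{proof}
By Theorem~\ref{product}, one of $C$ and $C^\dagger$ is free. If $C^\dagger\cong R$, then $C\cong C\otimes C^\dagger\cong\omega$.
\end{proof}

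The last result extends to maps of finite flat dimension the obstruction found in \cite[Proposition 4.5]{HHS} for power series rings.

\begin{Corollary}
Let $(R,\mm)\to(S,\nn)$ be a local homomorphism of finite flat dimension between Cohen--Macaulay rings with canonical modules. If $R$ is not Gorenstein and $S$ is nearly Gorenstein, then $\omega_S\cong\omega_R\otimes S$ and $\nn=\mm S$.
\end{Corollary}

\begin{proof}
The $S$-module $\omega_R\otimes S$ is semidualizing and not cyclic. By Corollary~\ref{trivial} it is isomorphic to $\omega_S$. Lemma~\ref{involution} now gives
\[
\nn\subseteq\tr(\omega_S)\subseteq I(\omega_S)=I(\omega_R)S\subseteq\mm S.\qedhere
\]
\end{proof}

\end{document}
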